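\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\tL}{\mathtt 1}
\newcommand{\tO}{\mathtt 0}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\e}{e}
\newcommand{\LandauO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{The binary digits of $dn+t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ be the binary sum-of-digits function. It is known that $s$ is well distributed on arithmetic progressions in $[0,x)$ for \emph{almost all} moduli $d\leq x^{1-\varepsilon}$. We prove that it is well distributed for \emph{every} odd modulus in this range, unless a bounded odd multiple of $d$ contains $\log_2(x/d)-\LandauO(1)$ consecutive equal digits. This length is best possible. For $d=o(x^{2/3})$ we determine all progressions on which the Thue--Morse sequence is biased: they come from differences $s(n+\tau)-s(n)$ in which $\tau$ has few blocks of ones. Moreover, we prove a local limit theorem on individual progressions. It shows that $s$ follows the binomial law in every residue class to every odd modulus $d\leq x^{1/3}$, and the exponent $1/3$ cannot be increased.
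\end{abstract}

\section{Introduction and main result}

Adding the same number over and over produces an arithmetic progression. One expects the carries to scramble the digits, so that the number $s(dn+t)$ of $\tL$s in the binary expansion of $dn+t$ behaves randomly as $n$ runs through $[0,N)$. Two examples show that this may fail. For $0\leq n<2^k$ we have
\begin{equation}\label{eqn_examples}
s\bigl((2^k+1)n\bigr)=2s(n),\qquad
s\bigl((2^k-1)n+2^k(\tau+1)-1\bigr)=k+s(n+\tau)-s(n).
\end{equation}
On the first progression the sum of digits is always even. The second one leads to the difference studied by Spiegelhofer and Wallner~\cite{SW}. They proved a local Gaussian law for $s(n+\tau)-s(n)$, as well as Cusick's conjecture, whenever $\tau$ has many maximal blocks of $\tL$s. Cusick's conjecture has since been proved by Cheng~\cite{Cheng}, and the related Tu--Deng conjecture by Liu, Luo, and Xie~\cite{LLX} and by Cusick~\cite{Cusick}. Xu~\cite{Xu} extended the Gaussian law to the three numbers $n,n+\tau,n+2\tau$.

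By~\eqref{eqn_examples}, the addition of a constant is a special case of a question going back to Gelfond~\cite{G}: \emph{on which arithmetic progressions is the sum of digits well distributed?} The difficult progressions are the sparse ones, where $d$ is a large power of the length $N$. Gelfond's estimate is nontrivial for moduli up to a small power of $x=dN$. On average over $d$, the Thue--Morse sequence $(-1)^{s(n)}$ was treated for $d\leq x^{0.5924}$ by Fouvry and Mauduit~\cite{FM}, for $d\leq x^{2/3-\varepsilon}$ by M\"ullner and Spiegelhofer~\cite{MS}, and for $d\leq x^{1-\varepsilon}$ by Spiegelhofer~\cite{Slevel}; see Toumi~\cite{T} for other bases. These theorems do not say which moduli are exceptional. The individual moduli $d=3^k$ were handled by Drmota and Spiegelhofer~\cite{DS} with the help of the subspace theorem.

Both differences in~\eqref{eqn_examples} contain a run of about $\log_2N$ equal digits. Our main theorem states that such a run is present in every example. Given $N$ and $H\geq1$, we say that an odd number $d$ has an \emph{$H$-gap} if, for some odd $h\leq H$, the binary expansion of $hd$ (without leading zeros) contains at least $\log_2(N/H)$ consecutive equal digits.

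\begin{theorem}\label{thm_main}
For every $K\geq1$ there are constants $C,c>0$ with the following property. If $d\leq N^K$ is odd and has no $H$-gap, then
\[
\biggl\lvert\frac1N\sum_{0\leq n<N}\e\bigl(\vartheta s(dn+t)+\xi n\bigr)\biggr\rvert
\leq C\,H^{-c\lVert\vartheta\rVert^2}
\]
for all integers $t\geq0$ and all real $\vartheta,\xi$.
\end{theorem}

\begin{remark}
The bound is already nontrivial when $H$ is a large constant. By~\eqref{eqn_examples}, the run length $\log_2N-\LandauO(1)$ is therefore the exact threshold. Even differences reduce to odd ones, since the lowest digits are then constant. By Lemma~\ref{lem_gap} below, only $\LandauO(DH^3N^{-1}\log(HD))$ odd numbers $d\leq D$ have an $H$-gap. Thus the theorem is a pointwise form of the average result of~\cite{Slevel}.
\end{remark}

The hypothesis can be checked for specific moduli. We give one instance.

\begin{corollary}\label{cor_units}
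Fix a finite set $\mathcal S$ of odd primes, $\varepsilon>0$, and $m\geq2$. There is an $\eta>0$ such that
\[
\#\{0\leq y<x:y\equiv t\bmod d,\ s(y)\equiv a\bmod m\}=\frac x{dm}\bigl(1+\LandauO(x^{-\eta})\bigr)
\]
for all $a,t$ and all $d\leq x^{1-\varepsilon}$ composed of primes in $\mathcal S$.
\end{corollary}

Our second result decides what happens in the presence of a gap when $d=o(N^2)$, that is, $d=o(x^{2/3})$. The \emph{bias} of the progression $(dn+t)_{0\leq n<N}$ is
\[
\sup_{\xi\in\mathbb R}\,\biggl\lvert\frac1N\sum_{0\leq n<N}(-1)^{s(dn+t)}\e(\xi n)\biggr\rvert .
\]
We call the progression \emph{$H$-symmetric} if there are an odd $h\leq H$, integers $d_0,k\geq1$, and a sign such that
\[
hd=d_0(2^k\pm1),\qquad 2^k\geq d_0N/H,
\]
and if it has a term $2^ky_1+y_0$, where $0\leq y_0<2^k$, for which $(y_1\mp y_0)\bmod 2^{\lfloor\log_2(d_0N)\rfloor}$ has at most $H$ blocks of $\tL$s.

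\begin{theorem}\label{thm_classification}
Let $d$ be odd.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is an $H$ such that each progression with $d\leq N^2/H$ and bias at least $\delta$ is $H$-symmetric.
\item[(ii)] For every $H$ there is a $\delta>0$ such that each $H$-symmetric progression with $d\leq N^2$ has bias at least $\delta$.
\end{enumerate}
\end{theorem}

In this range, the case of few blocks in~\cite{SW} is therefore the only source of bias. We do not obtain a classification for larger $d$. Beyond $N^3$ there are further examples, such as sums of four widely spaced powers of two.

The third result concerns the individual values of $s(dn+t)$.

\begin{theorem}\label{thm_normal}
Fix $K\geq1$ and $\varepsilon>0$. Let $d\leq N^K$ be odd and without an $N^\varepsilon$-gap, let $0\leq t<d$, and put $L=\log_2(dN)$. There is a random variable $V$, depending on $d,t,N$, with $V\geq c$ and $\E V\leq C$, such that
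\[
\frac1N\#\{0\leq n<N:s(dn+t)=j\}
=\E\left[\frac1{\sqrt{2\pi VL}}\exp\left(-\frac{(j-L/2)^2}{2VL}\right)\right]+o\bigl(L^{-1/2}\bigr)
\]
as $N\to\infty$, uniformly in $d,t,j$. Here $c,C>0$ depend only on $K$ and $\varepsilon$.

For all odd $d\leq2\sqrt N$ the formula holds with $V=1/4$. This becomes false if $\sqrt N$ is replaced by any larger power of $N$.
\end{theorem}

In particular, every value $j=L/2+\LandauO(\sqrt L)$ is attained $\asymp N/\sqrt L$ times. The second part says that
\[
\#\{0\leq y<2^\nu:y\equiv t\bmod d,\ s(y)=j\}\sim\frac1d\binom\nu j
\]
for $j=\nu/2+\LandauO(\sqrt\nu)$ and all odd $d\leq2^{\nu/3}$. Mauduit and S\'ark\"ozy~\cite{MSa} proved such a formula for $d\leq\exp(c\sqrt\nu)$; their work also covers $j$ far from $\nu/2$.

The removal of intervals of digits by repeated differencing is taken from~\cite{MS,Slevel}. Doing so with \emph{odd} shifts, in order to keep the lowest digits, is an idea from~\cite{Scubes,DS}. In~\cite{DS} these shifts are obtained by bounding the runs in all multiples of $3^k$ with multiplier up to a power of $N$, and a local limit theorem for $d=3^k$ is deduced. The new point in Theorem~\ref{thm_main} is Lemma~\ref{lem_odd}: if an interval of digits cannot be removed by one odd shift, it can be cut at a suitable place and removed by two. This leaves only the small multipliers and the longest runs as obstructions.

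\begin{notation}
We have $0\in\mathbb N$, and $\log$ is the logarithm in base $2$. We write $\e(x)=e^{2\pi ix}$, and $\lVert x\rVert$ is the distance from $x$ to the nearest integer. The symbol $\E$ denotes an expectation or an average; $n$ is averaged over $[0,N)$. The digit at position $i$ is the coefficient of $2^i$, and blocks of $\tL$s are always maximal. The symbol $\nu_2$ is the valuation on the $2$-adic integers $\mathbb Z_2$. The constants $c,C>0$ may change from line to line.
\end{notation}

The three theorems are proved in the next three sections, in the order stated.

\section{Proof of the main theorem}

In Section~\ref{sec_bounded} we treat several linear forms with bounded multipliers. In Section~\ref{sec_elim} we reduce a sum with large multipliers to this case, provided that suitable shifts of $n$ exist. In Section~\ref{sec_gaps} we construct such shifts from continued fractions, and Section~\ref{sec_finish} puts the parts together.

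\subsection{Bounded multipliers}\label{sec_bounded}

Estimates of the following kind are known; see~\cite{Schmid,DT} and the related Gowers norm bound in~\cite{Kon}. We include a proof since we need uniformity in the shifts.

\begin{proposition}\label{prp_bounded}
Fix distinct odd positive integers $f_1,\ldots,f_r$ and signs $\sigma_j=\pm1$. For $\mathbf t\in\mathbb N^r$ put $G_{\mathbf t}(n)=\sum_j\sigma_js(f_jn+t_j)$. Uniformly in $\ell\geq0$ and $\vartheta$,
\[
\Phi(\ell):=\sup_{\mathbf t}\,\biggl\lvert2^{-\ell}\sum_{0\leq n<2^\ell}\e\bigl(\vartheta G_{\mathbf t}(n)\bigr)\biggr\rvert\ll\exp\bigl(-c\lVert\vartheta\rVert^2\ell\bigr).
\]
\end{proposition}

\begin{proof}
Let $R_j=\{-(t_j+i)/f_j:1\leq i\leq f_j\}\subset\mathbb Z_2$ and $\mu(\alpha)=\sum_{j:\alpha\in R_j}\sigma_j$. Legendre's formula $s(y)=y-\nu_2(y!)$ gives
\[
G_{\mathbf t}(n+1)-G_{\mathbf t}(n)=\sum_j\sigma_jf_j-W_{\mathbf t}(n),
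\]
where
\[
W_{\mathbf t}(n)=\sum_j\sigma_j\sum_{i=1}^{f_j}\nu_2(f_jn+t_j+i)=\sum_\alpha\mu(\alpha)\nu_2(n-\alpha).
\]
The last expression makes sense for all $\mathbf t\in\mathbb Z_2^r$ and $n\notin\bigcup_jR_j$.

We claim that the numbers $\mu(\alpha)$ have no common prime factor $p$. Put $A=\prod_jf_j$ and $a_j=A/f_j$. The set $-AR_j$ is a progression with difference $a_j$ and $A/a_j$ terms. Keep those $j$ for which it lies in the same coset of $\mathbb Z$ as $-AR_1$, and translate this coset to $\mathbb Z$. If $p$ divides every $\mu(\alpha)$, we obtain an identity
\[
(1-X^A)\sum_j\frac{\sigma_jX^{b_j}}{1-X^{a_j}}=0\qquad\text{in }\mathbb F_p(X).
\]
Write the largest $a_j$ occurring here as $p^ka$ with $p\nmid a$. Its summand has a pole of order $p^k$ at a primitive $a$-th root of unity. A summand with index $i$ has a pole of at least this order there only if $p^ka\mid a_i$. Since the $a_i$ are distinct, the pole cannot cancel, and the claim follows.

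If $b$ is large and $n,n'\in\mathbb N$ satisfy $\nu_2(n-\alpha)=b+1$ and $\nu_2(n'-\alpha)=b$, then $W_{\mathbf t}(n)-W_{\mathbf t}(n')=\mu(\alpha)$. Hence $1$ is an integer combination of finitely many such differences, and the same identity holds in a neighborhood of $\mathbf t$. By compactness of $\mathbb Z_2^r$ there are $\ell_0$ and $C$ such that, for each $\mathbf t\in\mathbb N^r$, the number $1$ is a sum of at most $C$ differences $G_{\mathbf t}(n)-G_{\mathbf t}(n')$ with $n,n'<2^{\ell_0}$. One of them satisfies
\begin{equation}\label{eqn_pair}
\bigl\lVert\vartheta\bigl(G_{\mathbf t}(n)-G_{\mathbf t}(n')\bigr)\bigr\rVert\geq\lVert\vartheta\rVert/C .
\end{equation}
Translating $\mathbf t$, we find such a pair among any $2^{\ell_0}$ consecutive natural numbers.

Choose $B$ with $2^{B-\ell_0}>\sum_jf_j$. The vector of carries $\mathbf t'(n)=(\lfloor(f_jn+t_j)/2^B\rfloor)_j$ changes at most $\sum_jf_j$ times on $[0,2^B)$. So there are $n,n'<2^B$ with~\eqref{eqn_pair} and $\mathbf t'(n)=\mathbf t'(n')$. For every $n<2^B$ we have
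\[
G_{\mathbf t}(n+2^Bx)=G_{\mathbf t}(n)-G_{\mathbf t'(n)}(0)+G_{\mathbf t'(n)}(x).
\]
Summing over $x<2^\ell$ and combining the two chosen residues, we get $\Phi(\ell+B)\leq(1-c\lVert\vartheta\rVert^2)\Phi(\ell)$.
\end{proof}

\subsection{Eliminating digits}\label{sec_elim}

We say that an integer $\rho$ \emph{$\eta$-freezes} the interval $[a,b)$ for the multiplier $d$ if
\[
\rho d\equiv v\bmod2^b\quad\text{for some integer $v$ with }\lvert v\rvert\leq\eta2^a .
\]
For $b=\infty$ this means $\lvert\rho d\rvert\leq\eta2^a$. The property passes to subintervals, and it holds for $u\rho$ with $\lvert u\rvert\eta$ in place of $\eta$. Digits of negative integers are understood $2$-adically.

\begin{lemma}\label{lem_freeze}
Suppose that $\rho$ $\eta$-freezes $[a,b)$ for $d$. Among any $N$ consecutive integers $n$, there are at most $\eta N+\lvert\rho\rvert$ for which $dn+t$ and $d(n+\rho)+t$ differ at a position in $[a,b)$.
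\end{lemma}

\begin{proof}
Let $\psi(n)$ be the fractional part of $(dn+t)/2^a$. The digits agree if the integer
\[
\Bigl\lfloor\frac{dn+t+v}{2^a}\Bigr\rfloor-\Bigl\lfloor\frac{dn+t}{2^a}\Bigr\rfloor=\frac v{2^a}-\psi(n+\rho)+\psi(n)
\]
vanishes. These integers all have the same sign. By telescoping, their sum is at most $\eta N+\lvert\rho\rvert$ in absolute value.
\end{proof}

The next proposition is stated for one or two forms; the second case is needed in Section~\ref{sec_classification}. Let $r\in\{1,2\}$, let $d_1,\ldots,d_r$ be distinct odd positive integers, and let $\emptyset\neq J\subseteq\{1,\ldots,r\}$. Put
\[
g=\gcd(d_j:j\in J),\qquad f_j=d_j/g\quad(j\in J),\qquad F=\max_{j\in J}f_j.
\]
Let $w\geq1$ and $\kappa\geq4w$ be integers with $F\leq2^w$ and $2^{\kappa+3w}\leq N$. We call $[\kappa-4w,\kappa)$ the \emph{window}. An integer $\rho$ is \emph{admissible} if
\[
\lvert\rho\rvert\leq2^{-3w}N\quad\text{and}\quad g\rho\equiv2^{\kappa-4w}+v\bmod2^\kappa\ \text{ with }\lvert v\rvert\leq2^{\kappa-8w}.
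\]

\begin{proposition}\label{prp_elim}
Suppose that the digit positions of the $r$ forms, apart from the windows of the forms with $j\in J$, can be partitioned into at most $p$ intervals, each of which is $2^{-3w}$-frozen, for its multiplier, by some admissible integer. Then for all $t_j\geq0$ and all $\vartheta,\xi$,
\[
S:=\E_n\e\Bigl(\vartheta\sum_{j\leq r}s(d_jn+t_j)+\xi n\Bigr)\ll\exp\bigl(-c\lVert\vartheta\rVert^2w\bigr),
\]
where $c$ and the implied constant depend only on $p$ and $F$.
\end{proposition}

\begin{proof}
We count only the digits below some very large position. This does not change $S$, and the phase $\phi(n)$ in $S$ is then defined for all $n\in\mathbb Z$. Let $\rho_i$ be the admissible integer belonging to the $i$-th interval. Repeating some of them, we may assume that there are exactly $p\geq2$.

Replacing $n$ by $n+\sum_iu_i\rho_i$, where $0\leq u_i<2^{2w}$, changes $S$ by $\LandauO(2^{-w})$. We average over the $u_i$ and apply the Cauchy--Schwarz inequality once for each of them. This gives
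\begin{equation}\label{eqn_cube}
\lvert S\rvert^{2^p}\ll\biggl\lvert\E_n\E_{u^{(0)},u^{(1)}}\e\Bigl(\sum_{\omega\in\{0,1\}^p}(-1)^{\lvert\omega\rvert}\phi\Bigl(n+\sum_iu_i^{(\omega_i)}\rho_i\Bigr)\Bigr)\biggr\rvert+2^{-w}.
\end{equation}
The linear term cancels in the alternating sum. Pair the vertices $\omega$ that differ only in coordinate $i$. By Lemma~\ref{lem_freeze}, the digits in the $i$-th interval cancel for all but $\LandauO(2^{-w}N)$ values of $n$. Hence we may keep only the windows of the forms with $j\in J$. These depend on $n\bmod2^\kappa$, which we may take to be uniformly distributed, with a further error $\LandauO(2^{-w})$.

Write $gn\equiv z+2^{\kappa-4w}x\bmod2^\kappa$ with $0\leq z<2^{\kappa-4w}$, and put $x_\omega=x+\sum_iu_i^{(\omega_i)}$. At the vertex $\omega$, the $j$-th form is congruent to
\[
2^{\kappa-4w}f_jx_\omega+(f_jz+t_j)+v'\pmod{2^\kappa},\qquad\lvert v'\rvert\leq p\,2^{\kappa-5w},
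\]
where $v'$ does not depend on $n$. The term $v'$ affects the window with probability at most $p2^{-w}$. Up to $\LandauO(2^{-w})$, the average in~\eqref{eqn_cube} is therefore the average of
\[
\e\Bigl(\vartheta\sum_{j\in J}\sum_\omega(-1)^{\lvert\omega\rvert}s(T_{j,\omega})\Bigr),\qquad
T_{j,\omega}=\Bigl(f_jx_\omega+\Bigl\lfloor\frac{f_jz+t_j}{2^{\kappa-4w}}\Bigr\rfloor\Bigr)\bmod2^{4w}.
\]

Choose even positive integers $a_1,\ldots,a_p$, bounded in terms of $p$, such that the odd numbers $f_{j,\omega}=f_j(1+\omega\cdot a)$ are distinct. This is possible because each coincidence is a nontrivial linear equation in $a$. For $0\leq y<2^w$, replace $x$ by $x+y$ and $u_i^{(1)}$ by $u_i^{(1)}+a_iy$. The average changes by $\LandauO(2^{-w})$, and $T_{j,\omega}$ becomes $(T_{j,\omega}+f_{j,\omega}y)\bmod2^{4w}$. Each $T_{j,\omega}$ is uniformly distributed and $f_{j,\omega}y\ll2^{2w}$, so the reduction modulo $2^{4w}$ may be dropped with an error $\LandauO(2^{-2w})$. We now average over $y$ and apply Proposition~\ref{prp_bounded}. For given $p$ and $F$, only finitely many systems of multipliers occur.
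\end{proof}

\subsection{Gaps and odd shifts}\label{sec_gaps}

We first translate runs of digits into rational approximations.

\begin{lemma}\label{lem_gap}
Let $d$ be odd and $H\leq N/2$.
\begin{enumerate}
\item[(a)] If $d$ has an $H$-gap, there are $k\geq1$ and odd integers $h\leq H$, $d_1\geq1$, and $v$ with
\[
hd=2^kd_1+v,\qquad\lvert v\rvert\leq2^kH/N,\qquad d_1\lvert v\rvert\leq2H^2d/N.
\]
\item[(b)] If $d$ has no $H$-gap, the odd part of $q\geq1$ is at most $H$, and $2^k\nmid q$, then
\[
\lVert qd/2^k\rVert\geq\min\bigl(qd/2^k,\,H/(2N)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the run occupies $[a,b)$, then $hd=2^bp+v$ with $p\geq1$ and $\lvert v\rvert\leq2^a\leq2^bH/N$. In particular, $v$ is odd and $2^bp\leq2hd$. Write $2^bp=2^kd_1$ with $d_1$ odd.

(b) We have $qd/2^k=hd/2^b$ with $h\leq H$ odd and $b\geq1$. If the inequality fails, then $hd=2^bp+v$ with $p\geq1$ and $0<\lvert v\rvert<2^bH/(2N)$. The digits of $hd$ at the positions $\lfloor\log\lvert v\rvert\rfloor+1,\ldots,b-1$ are then equal, and they are not leading zeros. There are at least $\log(N/H)$ of them, which is excluded.
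\end{proof}

\begin{lemma}\label{lem_odd}
Suppose that $d$ is odd and has no $H$-gap, where $2^{100w}\leq H\leq N/2$ and $w\geq1$. Let $a\geq\frac12\log N$ and $0<b-a\leq\frac14\log N$. Then $[a,b)$ is a disjoint union of at most two intervals, each of which is $2^{-7w}$-frozen for $d$ by an odd positive integer $\rho\leq2^{-7w}N$.
\end{lemma}

\begin{proof}
Put $\alpha=d/2^b$, $R=2^{-7w}N$, and $\eta=2^{a-b-7w}$, so that $1/R\leq\eta$. An integer $\rho$ with $\lVert\rho\alpha\rVert\leq\eta$ freezes all of $[a,b)$ as required. Let $p/q$ be the last convergent of $\alpha$ with $q\leq R$. Then $\lvert q\alpha-p\rvert\leq1/R$, and we are done if $q$ is odd.

Let $q=2^ih$ with $i\geq1$ and $h$ odd. The denominator $q'$ of the preceding convergent is odd, and $\lVert q'\alpha\rVert\leq1/q$. If $q\geq1/\eta$, we take $\rho=q'$.

Otherwise $q<1/\eta<2^b$. Since $p$ is odd, we have $q\alpha\geq1/2$. Moreover, $1/R<H/(2N)$, so Lemma~\ref{lem_gap}(b) forces $h>H$. We cut the interval at the position $b-i$. As $\lVert q'd/2^b\rVert\leq2^{-i}/h$, the number $q'$ freezes $[b-i,b)\cap[a,b)$. As $\lVert hd/2^{b-i}\rVert=\lVert q\alpha\rVert\leq\eta$, the number $h$ freezes the remaining part $[a,b-i)$, if there is one.
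\end{proof}

\subsection{Finishing the proof}\label{sec_finish}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume that $H$ is large. We also have $H<N/2$, since otherwise every $d$ has an $H$-gap. Put
\[
w=\lfloor(\log H)/100\rfloor,\qquad\mu=\lfloor\log N\rfloor-3w,\qquad\lambda=\lceil\log(dN)\rceil.
\]
We apply Proposition~\ref{prp_elim} with $r=1$ and $\kappa=4w$. The window is $[0,4w)$, and $\rho$ is admissible if $\lvert\rho\rvert\leq2^{-3w}N$ and $d\rho\equiv1\bmod2^{4w}$.

The inverse $\rho\in[0,2^\mu)$ of $d$ modulo $2^\mu$ is admissible, and it $2^{-3w}$-freezes both $[4w,\mu)$ and $[\lambda,\infty)$. We split $[\mu,\lambda)$ into $\LandauO(K)$ intervals and apply Lemma~\ref{lem_odd} to each. Every resulting odd shift becomes admissible after multiplication by a suitable positive integer below $2^{4w}$, and it then still $2^{-3w}$-freezes its interval. Proposition~\ref{prp_elim}, with $p=\LandauO(K)$ and $F=1$, yields the theorem.
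\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_units}]
Let $N\asymp x/d$ be the number of terms, so that $d\leq N^K$ with $K=K(\varepsilon)$. By Theorem~\ref{thm_main} it suffices to exclude an $N^{1/4}$-gap for large $N$. Ridout's theorem~\cite{R} implies the following. For each $\beta>0$ and all coprime nonzero integers with $X+Y=Z$, the part of $\lvert XYZ\rvert$ coprime to $\mathcal S\cup\{2\}$ is $\gg_{\mathcal S,\beta}\lvert Z\rvert^{1-\beta}$. Apply this to the equation in Lemma~\ref{lem_gap}(a), divided by $G=\gcd(d_1,v)$. We obtain $2H^3d/(NG)\gg(d/G)N^{-K\beta}$. This is false for $H=N^{1/4}$, $\beta=1/(8K)$, and large $N$.
\end{proof}

\section{Determining the biased progressions}\label{sec_classification}

In this section we prove Theorem~\ref{thm_classification}. A gap splits $dn+t$ into an upper and a lower part. We show that a bias forces the two parts to have the same multiplier, and then that their difference has few blocks.

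\subsection{Two different multipliers}

\begin{lemma}\label{lem_different}
For every $\delta>0$ there is a $C$ such that
\[
\bigl\lvert\E_n(-1)^{s(d_1n+t_1)+s(d_2n+t_2)}\e(\xi n)\bigr\rvert<\delta
\]
for all odd $d_2<d_1\leq N/C$, all $t_1,t_2\geq0$, and all $\xi$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prp_elim} with $\vartheta=1/2$ and $p=5$. Choose $w_0\geq2$ so that its bound is less than $\delta$ for $F=1$. If $d_1/\gcd(d_1,d_2)>2^{9w_0}$, take $J=\{1\}$ and $w=w_0$. Otherwise take $J=\{1,2\}$, and choose $w\geq9w_0$ so that the bound is less than $\delta$ for all $F\leq2^{9w_0}$. Put $\kappa=\lceil\log d_1\rceil+10w$. Then $2^{\kappa+3w}\leq N$ if $C\geq2^{14w}$.

The solution $\rho\in[0,2^\kappa)$ of $g\rho\equiv2^{\kappa-4w}\bmod2^\kappa$ is admissible and freezes $[0,\kappa-4w)$ for both multipliers. The number $\rho=\lfloor2^{\kappa-4w}/g\rfloor$ is admissible and satisfies $\rho d_j\leq2^{\kappa-3w}$, so it freezes $[\kappa,\infty)$ for both.

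If $J=\{1\}$, the window of the second form remains. The pairs congruent to some $(\rho d_1,\rho d_2)$ modulo $2^\kappa$ form the lattice
\[
\{(v_1,v_2)\in\mathbb Z^2:d_2v_1\equiv d_1v_2\bmod2^\kappa\}
\]
of determinant $2^\kappa$. A nonzero vector of maximum norm at most $2^{9w}$ would satisfy $d_2v_1=d_1v_2$, which is impossible in the present case. By Minkowski's second theorem, the second successive minimum is at most $2^{\kappa-9w}$. So there is a lattice point within this distance of $(2^{\kappa-4w},0)$. The corresponding $\rho\in[0,2^\kappa)$ is admissible and $2^{-3w}$-freezes the window for $d_2$.
\end{proof}

\subsection{Two equal multipliers}

\begin{lemma}\label{lem_equal}
For every $\delta\in(0,1)$ there is a $C$ with the following property. Let $d_0$ be odd, $d_0^2\leq N/C$, and $z_0,z_0+\tau\geq0$. If
\[
\bigl\lvert\E_n(-1)^{s(d_0n+z_0)+s(d_0n+z_0+\tau)}\e(\xi n)\bigr\rvert\geq\delta,
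\]
then $\tau\bmod2^{\lfloor\log(d_0N)\rfloor}$ has at most $C$ blocks of $\tL$s.
\end{lemma}

\begin{proof}
Put $\lambda=\lceil\log d_0\rceil$ and $\ell=\lfloor\log(\delta d_0N/8)\rfloor$. For large $C$ we have $\ell\geq3\lambda$. It suffices to bound the number of digit changes of $\tau$ in $[0,\ell)$.

Cut the range of $z=d_0n+z_0$ at the multiples of $2^\ell$. The two incomplete intervals contain at most $\delta N/2$ terms, so one complete interval contributes at least $\delta2^\ell/(2d_0)$ in absolute value. Let $c_i$ be the carry into position $i$ in the addition $z+\tau$. On this interval, $(-1)^{s(z)+s(z+\tau)}$ equals $(-1)^{c_1+\cdots+c_\ell}$ times a sign that depends only on $c_\ell$. Call this function $f(z)$, and put $\widehat f(\beta)=2^{-\ell}\sum_{0\leq z<2^\ell}f(z)\e(\beta z)$. Detecting the residue class of $z$ by additive characters, we find a $\beta$ with
\begin{equation}\label{eqn_large}
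\sum_{a\bmod d_0}\bigl\lvert\widehat f(\beta+a/d_0)\bigr\rvert\geq\delta/2.
\end{equation}

Split $[0,\ell)$ into three consecutive ranges, two of length $\lambda$ and a third one, $I$, in any order. After fixing the three outgoing carries, the sum factors. Thus $\widehat f$ is a sum of eight products $\pm A_1A_2A_I$, where each factor is an average over the digits in one range. A residue class modulo $d_0$ meets $[0,2^\lambda)$ at most twice, and $d_0$ is odd. Parseval's identity therefore gives $\sum_a\lvert A_i(\beta+a/d_0)\rvert^2\leq4$ for $i=1,2$. By~\eqref{eqn_large}, some value of some $A_I$ has modulus at least $\delta/64$.

We bound $A_I$ by a four-digit argument similar to the one in~\cite[Section~4]{Xu}. Denote the digits of $z$ and $\tau$ by $\epsilon_i$ and $\tau_i$. Consider positions $k,\ldots,k+3$ in $I$ with $\tau_k\neq\tau_{k+1}$, and fix $c_k$. If $c_k\neq\tau_k$, put $i=k$. Otherwise $c_{k+1}=\tau_k$, and we put $i=k+1$. In both cases $c_i\neq\tau_i$. Let $\epsilon_i,\epsilon_{i+1}$ vary, and fix the other two digits with $\epsilon_{i+2}=\tau_{i+2}$. Then
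\[
c_{i+1}=\epsilon_i,\qquad c_{i+2}\equiv\epsilon_i\epsilon_{i+1}+\tau_{i+1}(\epsilon_i+\epsilon_{i+1})\bmod2,\qquad c_{i+3}=\tau_{i+2}.
\]
These four of the sixteen digit choices have the same outgoing carry. Their total contribution has modulus $\lvert1+u+v-uv\rvert\leq2\sqrt2$, for certain $u,v$ with $\lvert u\rvert=\lvert v\rvert=1$. Averaging over the digits from the highest to the lowest, we gain a factor $(12+2\sqrt2)/16$ from each of a family of disjoint quadruples. Hence $A_I\ll e^{-cM}$ if $\tau$ has $M$ digit changes in $I$, and so $M=\LandauO_\delta(1)$. The three choices $[0,\ell-2\lambda)$, $[\lambda,\ell-\lambda)$, $[2\lambda,\ell)$ for $I$ cover $[0,\ell)$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm_classification}}

We use the following decomposition in both directions. Suppose that $hd=2^kd_1\pm d_2$, where $h\leq H_0$ and $1\leq d_2\leq2^kH_0/N$. Write $dn+t=2^ky_1+y_0$ with $0\leq y_0<2^k$. Increasing $n$ by $h$ adds $(d_1,\pm d_2)$ to $(y_1,y_0)$, unless $y_0$ leaves $[0,2^k)$. This happens at most $H_0+1$ times in each residue class modulo $h$. So $[0,N)$ splits into at most $H_0(H_0+2)$ progressions of difference $h$, which we call \emph{stretches}, on which $y_1$ and $y_0$ are linear.

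Put $z=y_0$ for the upper sign and $z=2^k-1-y_0$ for the lower sign. On each stretch, $y_1$ and $z$ increase in steps of $d_1$ and $d_2$ respectively, and
\begin{equation}\label{eqn_split}
(-1)^{s(dn+t)}=\pm(-1)^{s(y_1)+s(z)}
\end{equation}
with a constant sign. If $d_1=d_2$, then $\tau=y_1-z$ is constant on each stretch. It equals $y_1-y_0$ or $y_1+y_0+1-2^k$. Note that adding or subtracting a power of two changes the number of blocks by $\LandauO(1)$.

\begin{proof}[Proof of (i)]
By Theorem~\ref{thm_main}, $d$ has an $H_0$-gap with $H_0=H_0(\delta)$. We take $H$ large in terms of $\delta$; then $N\geq\sqrt H$ is large too. Lemma~\ref{lem_gap}(a) gives a decomposition as above, with odd $d_1,d_2$ and $d_1d_2\leq2H_0^2N/H$. There is a stretch with $N'\gg_\delta N$ terms and bias at least $\delta/2$. By~\eqref{eqn_split} and Lemma~\ref{lem_different}, we have $d_1=d_2=:d_0$. By Lemma~\ref{lem_equal}, $\tau$ has $\LandauO_\delta(1)$ blocks below the position $\log(d_0N')$, and hence below $\log(d_0N)$. The same follows for $y_1\mp y_0$.
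\end{proof}

\begin{proof}[Proof of (ii)]
Implied constants may now depend on $H$. The bias is always at least $N^{-1/2}$ by Parseval's identity, so we may assume that $N$ is large. From $d\leq N^2$ we get $d_0\ll\sqrt N$. Put $\ell=\lfloor\log(d_0N)\rfloor$ and $\chi(z)=(-1)^{s(z\bmod2^\ell)}$.

Passing from one stretch to the next in the same residue class changes $\tau$ by $\pm1\pm2^k$. Hence there is a stretch with $\gg N$ terms on which $\tau$ is congruent modulo $2^\ell$ to a sum of $\LandauO(1)$ numbers $\pm2^a$ with $a<\ell$. On a segment $P$ of it with $\lvert P\rvert\gg N$, the digits of $z$ and $z+\tau$ at positions $\geq\ell$ are constant. On $P$ we have $(-1)^{s(dn+t)}=\pm\chi(z)\chi(z+\tau)$. Up to sign, this is a product of $\LandauO(1)$ factors $\chi(z')\chi(z'+2^a)$ with $z'-z$ constant.

For $b\leq\ell$, the proportion of $n\in P$ for which $z'/2^b$ lies in a given arc of length $\eta$ modulo $1$ is
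\begin{equation}\label{eqn_arcs}
\ll\eta+2^{-b}+N^{-1/2}.
\end{equation}
For $2^b\leq N$ this holds by periodicity. For $2^b>N$, the steps have size $\ll N^{-1/2}$ and total length $\gg1$.

Fix a large $B$ and put $b=\min(a+B,\ell)$. The factor $\chi(z')\chi(z'+2^a)$ is determined by the digits of $z'$ in $[a,b)$, unless $b<\ell$ and all of them are $\tL$. By~\eqref{eqn_arcs}, outside a proportion $\LandauO(2^{-B}+N^{-1/2})$ of $P$ it is therefore a step function of $z'/2^b$ with at most $2^B$ steps. If $b$ is bounded, this function has bounded period in $z'$. If $b$ is large, then by~\eqref{eqn_arcs} it is close in mean to one of its Fej\'er means of bounded degree. The indicator function of $P$ is the product of an $h$-periodic function and the indicator of an interval, and we approximate the latter by a Fej\'er mean in $n/(2N)$. All these approximations are bounded by $1$ on the residue class containing $P$.

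Multiplying them, we obtain $\Psi(n)=\sum_ib_i\e(\xi_in)$ with $\sum_i\lvert b_i\rvert\ll1$ and
\[
\sum_{0\leq n<N}\bigl\lvert\Psi(n)-1_P(n)(-1)^{s(dn+t)}\bigr\rvert\leq\lvert P\rvert/2 .
\]
Thus $\bigl\lvert\sum_n(-1)^{s(dn+t)}\Psi(n)\bigr\rvert\geq\lvert P\rvert/2$, and one of the $\xi_i$ shows that the bias is $\gg1$.
\end{proof}

\section{Normal distribution of $s(dn+t)$}

We now prove Theorem~\ref{thm_normal}. Consider any sequence of triples $(d,t,N)$ satisfying its hypotheses, with $N\to\infty$. Write
\[
m=\log N,\qquad y=dn+t,\qquad X=\bigl(s(y)-L/2\bigr)/\sqrt L .
\]
Note that $L\asymp m$. If $d\leq2\sqrt N$ and $N$ is large, then $d$ has no $N^{1/5}$-gap, because $hd$ has too few digits. A \emph{normal mixture} is the law of $\sqrt VZ$, where $Z$ is standard normal and independent of $V\geq0$. Weak limits of normal mixtures are normal mixtures, since tightness of $\sqrt VZ$ implies tightness of $V$.

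\begin{proposition}\label{prp_clt}
Along a subsequence, $X$ converges in law to a normal mixture with $\E V\leq C(K,\varepsilon)$. If $d\leq2\sqrt N$, then $V=1/4$.
\end{proposition}

\begin{proof}
We use the method of moments, as in~\cite{BK,DS}. Fix a small $\delta\in(0,\varepsilon)$, and let $I$ be the set of integers in $[\delta m,L-\delta m]$. Since $d$ has no $N^\delta$-gap, Lemma~\ref{lem_gap}(b) gives
\begin{equation}\label{eqn_dioph}
\lVert qd/2^k\rVert\geq N^{\delta-1}/2\qquad(k\in I,\ 1\leq q<N^\delta).
\end{equation}

\emph{Step 1: truncation.} The digit of $y$ at position $k-1$ is $\frac12+\varphi(y/2^k)$, where $\varphi$ has period $1$ and equals $-\frac12$ on $[0,\frac12)$ and $\frac12$ on $[\frac12,1)$. Only odd frequencies occur in $\varphi$. The digits with $k<\delta m$, and also those with $L-\delta m<k\leq L+1$, form strings whose laws have bounded density with respect to the uniform law. They contribute $\LandauO(\sqrt\delta)$ to $X$ in $L^2$-norm.

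By~\eqref{eqn_dioph} and the Erd\H os--Tur\'an inequality, the points $y/2^k$ have discrepancy $\LandauO(mN^{-\delta})$ for $k\in I$. Let $\psi$ be a fixed real function of bounded variation with only odd frequencies, so that the functions $\psi(2^ax)$ are orthogonal. If $I'\subseteq I$ is an interval of length at most $\delta m/4$, Koksma's inequality~\cite[Chapter~2]{KN} shows that $\sum_{k\in I'}\psi(y/2^k)$ has mean square $\lvert I'\rvert\lVert\psi\rVert_2^2+o(1)$. Hence $\sum_{k\in I}\psi(y/2^k)$ has $L^2$-norm at most $C_\delta\lVert\psi\rVert_2\sqrt m+o(1)$.

Taking $\psi=\varphi$, we see that $\E X^2\leq C(K,\varepsilon)$, which will give the bound on $\E V$. Now take $\psi=\varphi-\varphi_T$, where $\varphi_T$ is the $T$-th partial Fourier sum. Letting first $T\to\infty$ and then $\delta\to0$, we see that it suffices to find the limit laws of $U/\sqrt L$ for fixed $\delta$ and $T$, where
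\[
U=\sum_{k\in I}\varphi_T(y/2^k)=\sum_ac_a\e(n\gamma_a).
\]
Here $a=(k,h)$ runs over $k\in I$ and odd $\lvert h\rvert\leq T$, and we have $\gamma_a=hd/2^k$ and $\lvert c_a\rvert\leq1$. Implied constants may now depend on $\delta$, $T$, and the order $p$ of the moment.

\emph{Step 2: counting relations.} Put $Q=2^{m/\sqrt{\log m}}=N^{o(1)}$. We call $a$ and $b$ \emph{linked} if $\lVert q(\gamma_a+\gamma_b)\rVert\leq Q/N$ for some $1\leq q\leq Q$. If $(k,h)$ and $(k',h)$ are linked to the same index and $k<k'$, then
\[
\lVert qq'h(2^{k'-k}-1)d/2^{k'}\rVert\leq2Q^2/N
\]
for some $q,q'\leq Q$. By~\eqref{eqn_dioph} this forces $k'-k>\delta m/2$. So each index is linked to $\LandauO(1)$ indices.

Call $(a_1,\ldots,a_p)$ \emph{resonant} if $\lVert\sum_i\gamma_{a_i}\rVert\leq m^p/N$. In the expansion of $\E U^p$, the absolute values of the other terms add up to $\LandauO(1)$. We claim that only $o(m^{p/2})$ resonant tuples cannot be partitioned into linked pairs.

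Cut $I$ into $\LandauO(\log m)$ intervals of length at most $\ell=\lfloor m/\log m\rfloor$. For each $i$, fix $h_i$ and the interval containing $k_i$. Then $\gamma_{a_i}=2^{u_i}x_i$ with fixed $x_i$ and $0\leq u_i<\ell$. Let $W\subseteq\mathbb Q^p$ be the span of the vectors $(2^{u_i})_i$ of the resonant tuples. If $v\in W$ is an integer vector with entries at most $2^\ell$, then by Cramer's rule some multiple $qv$ is an integer combination of at most $p$ of these vectors, where $q\geq1$ and the coefficients are bounded by $p!\,2^{p\ell}$. Hence
\begin{equation}\label{eqn_span}
\lVert q\,v\cdot x\rVert\leq Q/N\quad\text{for some }1\leq q\leq Q.
\end{equation}
Given a resonant tuple, partition $\{1,\ldots,p\}$ into minimal nonempty sets $P$ for which the restriction of $(2^{u_i})_i$ to $P$, extended by zeros, lies in $W$. By~\eqref{eqn_dioph} and~\eqref{eqn_span}, no part has size one, and parts of size two are linked pairs.

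Choose a rational linear form $\sum_ib_iv_i$ that vanishes on $W$, but at none of the finitely many possible restricted vectors outside $W$. Each part $P$ then gives a solution of $\sum_{i\in P}b_i2^{u_i}=0$ with no vanishing proper subsum. Up to adding a constant to all $u_i$, the number of such solutions is bounded in terms of $p$ alone~\cite[Theorem~1.1]{ESS}. So there are $\LandauO(m)$ choices for each part. If some part has size at least three, there are at most $(p-1)/2$ parts. This gives $\LandauO(m^{(p-1)/2}(\log m)^p)$ tuples in total, and the claim is proved.

\emph{Step 3: the moments.} Let
\[
Y(n)=\sum_{(a,b)\text{ linked}}c_ac_b\e\bigl(n(\gamma_a+\gamma_b)\bigr).
\]
This function is real and $\LandauO(m)$. Only $\LandauO(m^{p/2-1})$ tuples have two different partitions into linked pairs. By Step~2 we therefore have $\E U^p=o(m^{p/2})$ for odd $p$, and
\[
\E U^p=(p-1)!!\,\E Y^{p/2}+o(m^{p/2})
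\]
for even $p$. Along a subsequence, $Y/L$ converges in law to a bounded variable $V$. Then $U/\sqrt L$ converges to a law with characteristic function $\E\exp(-u^2V/2)$. This function is bounded, so $V\geq0$ and the limit is a normal mixture.

\emph{Step 4: the case $d\leq2\sqrt N$.} Let $a=(k,h)$ and $b=(k',h')$ be linked by means of $q$. If $k=k'$, then $h'=-h$ by~\eqref{eqn_dioph}. Suppose that $k<k'$. Then $\gamma_a+\gamma_b$ is an odd multiple of $d/2^{k'}$. As $q<2^k$, neither $q(\gamma_a+\gamma_b)$ nor $q\gamma_a$ is an integer. The first fact gives $2^{-k'}\leq Q/N$. Hence $\lVert q\gamma_a\rVert\leq3TQ^2/\sqrt N$, and the second fact gives $2^k\geq\sqrt N/(3TQ^2)$.

On the other hand, if $2^k\geq8TQ\sqrt N$, then $N^{\delta-1}\leq\lvert q(\gamma_a+\gamma_b)\rvert\leq1/2$, which is impossible. So there are only $\LandauO(\log Q)=o(m)$ linked pairs with $k\neq k'$. It follows that $Y=\lvert I\rvert\,\lVert\varphi_T\rVert_2^2+o(m)$. Since $\lVert\varphi\rVert_2^2=1/4$ and $\lvert I\rvert=L-2\delta m+\LandauO(1)$, we obtain $V=1/4$ for the limit of $X$.
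\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_normal}]
Theorem~\ref{thm_main} gives $\lvert\E e^{iuX}\rvert\leq Ce^{-cu^2}$ for $\lvert u\rvert\leq\pi\sqrt L$. The limit in Proposition~\ref{prp_clt} therefore satisfies $\E e^{-u^2V/2}\leq Ce^{-cu^2}$ for all $u$, and so $V\geq2c$ almost surely. By Fourier inversion,
\[
\frac{\sqrt L}N\#\{0\leq n<N:s(dn+t)=j\}=\frac1{2\pi}\int_{-\pi\sqrt L}^{\pi\sqrt L}\E e^{iuX}\,e^{-iu(j-L/2)/\sqrt L}\,\mathrm du .
\]
By dominated convergence we may replace $\E e^{iuX}$ by $\E e^{-u^2V/2}$ and extend the integral to $\mathbb R$, with an error $o(1)$ that is uniform in $j$. This gives the stated formula along a subsequence of every sequence, with constants depending only on $K$ and $\varepsilon$. Hence it holds uniformly.

It remains to show that the range for $V=1/4$ is optimal. Take $N=2^m$, $d=2^b-1$, and $t=0$, where $b/m$ tends to a limit in $(1/2,1)$. Write $n=n_0+2^{m-b}n_1+2^bn_2$ with $n_0,n_2<2^{m-b}$ and $n_1<2^{2b-m}$. Outside a set of density $o(1)$ we have $n_0n_1\neq0$. In that case, the expansion of $2^bn-n$ consists, from the lowest digits to the highest, of five strings:
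\begin{itemize}
\item the complements of $n_0-1$ and of $n_1$;
\item the number $(n_0-n_2-1)\bmod2^{m-b}$;
\item one of $n_1$ and $n_1-1$, followed by $n_2$.
\end{itemize}
The two strings involving $n_1$ contribute a constant, up to an error that is bounded in probability. The other three are pairwise independent and uniformly distributed. So any limit law of $X$ has variance at most $\lim3(m-b)/(4(m+b))$, which is less than $1/4$.
\end{proof}

\end{document}
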